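\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
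\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}

\title[Symplectic reflections and birational quotients]{Symplectic reflections and birational quotients of manifolds of $\Kn$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective manifold of $\Kn$-type and let $G$ be a non-trivial finite group of birational transformations of $X$. We prove that $X/G$ is not birational to an irreducible holomorphic symplectic manifold when $n\geq 4$. Such quotients exist for each $n\leq 3$. The proof rests on a classification of the symplectic birational transformations of finite order which fix a subvariety of codimension two. For $n\geq 4$ these exist only when $n\leq 9$, and they are involutions whose lattices are those of del Pezzo surfaces of degree $n-1$.
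\end{abstract}
\maketitle

\addtocontents{toc}{\protect\setcounter{tocdepth}{-1}}
\section*{Introduction}

Let $X$ be a projective irreducible holomorphic symplectic (IHS) manifold of $\Kn$-type, i.e.\ a deformation of the Hilbert scheme of $n$ points on a K3 surface. If a finite group $G\subseteq \Bir(X)$ preserves the symplectic form, then $X/G$ is birational to a singular symplectic variety. Since the work of Fujiki \cite{Fuj}, one of the standard ways of looking for new IHS manifolds has been to ask when such a quotient has a smooth symplectic model.

For $n=1$ it always has one \cite{Nik79}. For $n=2$ there are examples with $G=(\ZZ/2\ZZ)^4$ and with $G=\ZZ/3\ZZ$ \cite{Fuj,Kwt}. For $n=3$, Mongardi, Rapagnetta and Sacc\`a \cite{MRS} obtained O'Grady's sixfold from a birational involution, so in this case the construction does produce an exceptional deformation type. We show that the series stops here:

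\begin{thmx}\label{thmA}
Let $X$ be a projective manifold of $\Kn$-type with $n\geq 4$, and let $G\subseteq \Bir(X)$ be a non-trivial finite group. Then $X/G$ is not birational to an IHS manifold.
\end{thmx}

Nothing is assumed about the deformation type or the Betti numbers of the IHS manifold in question.

A quotient can only have a smooth symplectic model if $G$ is generated by \emph{reflections}, that is, by symplectic transformations which fix a subvariety of codimension two (Definition \ref{def-reflection}). The main step is therefore to determine these. Write $\Lambda\supseteq H^2(X,\ZZ)$ for Markman's extended Mukai lattice and $v$ for a generator of $H^2(X,\ZZ)^\perp$.

\begin{thmx}\label{thmB}
Let $X$ be a projective manifold of $\Kn$-type with $n\geq 4$, and let $g\in\Bir(X)$ be a reflection. Then:
\begin{enumerate}
\item $n\leq 9$, and $g$ is an involution acting as $-1$ on the discriminant group of $H^2(X,\ZZ)$.
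\item Let $T$ be the blow-up of $\PP^2$ at $10-n$ general points. The orthogonal complement of $H^2(X,\ZZ)^g$ in $\Lambda$ is isometric to $\Pic(T)(2)$, with $v$ corresponding to $-K_T$.
\end{enumerate}
Conversely, reflections exist for each $4\leq n\leq 9$.
\end{thmx}

For $n=4,5,6,7$ the coinvariant lattice of a reflection is thus $E_6(2)$, $D_5(2)$, $A_4(2)$ and $(A_2\oplus A_1)(2)$ respectively. For $n\geq 10$, every finite symplectic quotient of a terminal symplectic model of $X$ is again terminal.

\subsection*{Regular and birational actions}
Most earlier work concerns regular actions. Kamenova, Mongardi and Oblomkov \cite{KMO} determined the fixed loci of regular symplectic involutions in $\Kn$-type. Bertini, Grossi, Mauri and Mazzon \cite{BGMM} classified the terminalisations of quotients of Hilbert schemes and generalised Kummer varieties by groups induced from the surface. Further quotients, mostly of dimension four, are studied in \cite{Men,Maz,DKPW}. Beckmann and Oberdieck \cite{BO} described the fixed loci of autoequivalences on moduli spaces of stable objects.

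A birational action can in general be made regular only on a singular model, and new phenomena occur there. Besides the involution of \cite{MRS}, there is the Prym involution of \cite{MT,ASF}. Carini \cite{Car} recently showed that, for the anticanonical system on a K3 double cover of a del Pezzo surface, it fixes a locus of codimension two, and he studied the resulting quotients. Theorem \ref{thmB} is a converse to his construction: for $n\geq4$, every reflection has the lattice of one of his examples.

\subsection*{Self-dual objects and a trace formula}
By a theorem of Dutta, Mattei and Prieto-Monta\~nez \cite{DMP}, a manifold of $\Kn$-type with a non-trivial symplectic birational map of finite order is a moduli space on a twisted K3 surface. We lift the map either to an autoequivalence or to a duality $\Psi$ of the derived category. The first case is excluded by the hard Lefschetz theorem. In the second, the complex $R\Hom(\Psi E,E)$ splits into a symmetric and an antisymmetric part, and one of them is a Koszul complex for the fixed locus. Its Chern character gives the degree of that locus, which is positive only in small dimension.

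Relative $\Ext$ complexes were used in a similar way by Markman \cite{Mar02} to compute the class of the diagonal. The trace we use is the analogue for K3 surfaces of the self-dual Euler form of a quiver with involution \cite{You}. Theorem \ref{thmA} then follows by comparing the Riemann--Roch polynomials of $X$ and of the quotient; see \cite{BS} for such polynomials on orbifolds.

\subsection*{Outline}
Section \ref{sec-models} collects facts on birational actions and their singular models. In Section \ref{sec-moduli} we interpret these models in terms of Bridgeland stability. Section \ref{sec-reflections} contains the analysis of reflections. In Section \ref{sec-RR} we constrain the Riemann--Roch polynomial of a smooth model of $X/G$, and Section \ref{sec-proofs} concludes.

\subsection*{Notation and conventions}
Varieties are complex, and IHS manifolds are projective. Root lattices are negative definite, a \emph{root} is a vector of square $-2$, and $L(2)$ is the lattice $L$ with its form doubled. From now on $X$ is of $\Kn$-type with $n\geq 4$, and $q$ is its Beauville--Bogomolov form. For $\beta\in H^2(X,\QQ)$ and $L\in\Pic(X)$ one has
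\begin{equation}\label{eq-fujiki}
\int_X\beta^{2n}=(2n-1)!!\,q(\beta)^n,\qquad \chi(X,L)=P\Big(\frac{q(L)}2\Big),\qquad P(x)\coloneqq\binom{x+n+1}{n}.
\end{equation}

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}
\tableofcontents

\section{Birational actions and terminal models}\label{sec-models}

\subsection{The extended Mukai lattice}
We use the following results of Markman \cite[\S\S 6, 9]{Mar11}; see also \cite[\S12]{BM2}. The lattice $H^2(X,\ZZ)$ is naturally the complement of a primitive vector $v$ of square $2n-2$ in an even unimodular lattice $\Lambda$ of signature $(4,20)$. The Hodge structure extends to $\Lambda$, with $v$ in the algebraic part $\Lambda_{\mathrm{alg}}$.

The group $\Bir(X)$ acts faithfully on $H^2(X,\ZZ)$. The action extends uniquely to $\Lambda$, and
\[
g(v)=\epsilon(g)v
\]
for a character $\epsilon\colon\Bir(X)\to\{\pm1\}$, which is also the action on the discriminant group. We call $g$ \emph{even} if $\epsilon(g)=1$ and \emph{odd} otherwise.

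A class $u\in\Lambda_{\mathrm{alg}}$ is \emph{divisorial} if
\begin{equation}\label{eq-divisorial}
u^2=-2 \text{ and } (u,v)=0,\qquad\text{or}\qquad u^2=0\text{ and }(u,v)\in\{1,2\}.
\end{equation}
The interior $\Mov(X)^\circ$ of the movable cone is one of the chambers into which the hyperplanes $u^\perp$, for $u$ divisorial, cut the positive cone. Finally, a Hodge isometry $H^2(X,\ZZ)\to H^2(X',\ZZ)$ is induced by a birational map if it extends to the Mukai lattices and sends a class of $\Mov(X)^\circ$ to a nef class.

\subsection{Terminal models}\label{ss-terminal}
Let $G\subseteq\Bir(X)$ be a finite symplectic group, and put
\[
N_G\coloneqq \big(H^2(X,\ZZ)^G\big)^\perp\subseteq\Lambda_{\mathrm{alg}}.
\]
Averaging an ample class gives a $G$-invariant integral class $h\in\Mov(X)^\circ$. As $N_G\subseteq h^\perp$, the lattice $N_G$ is hyperbolic and contains no divisorial class.

Every big movable class is nef on some birational IHS manifold \cite{MZ}, so we may assume that $h$ is nef. It then defines a small contraction
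\[
X\to\Xb\coloneqq\operatorname{Proj}\bigoplus_{k\geq0}H^0(X,kh),
\]
and $G$ acts regularly on $\Xb$. The variety $\Xb$ has terminal symplectic singularities, so its singular locus has codimension at least four \cite{Nam01}.

Fix a constant $B\geq v^2$. The hyperplanes $u^\perp$, for $u\in\Lambda_{\mathrm{alg}}$ with $u^2\geq-2$ and $0\leq(u,v)\leq B$, are locally finite in the positive cone. They include the walls of the nef cone \cite{BHT}. We say that $h$ is \emph{general} if it is orthogonal to such a $u$ only when $u\in N_G$. In that case all invariant classes vanish on the contracted curves, so that
\begin{equation}\label{eq-descend}
H^2(X,\QQ)^G=H^2(\Xb,\QQ)^G=H^2(\Xb/G,\QQ)
\end{equation}
by \cite[\S12.1]{KM}.

\begin{defn}[Reflections]\label{def-reflection}
A non-trivial symplectic $g\in\Bir(X)$ of finite order is a \emph{reflection} if there is a subvariety $Z\subseteq X$ of codimension two such that $g$ is defined at the general point of $Z$ and fixes it.
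\end{defn}

\begin{rmk}[Independence of the model]\label{rmk-model}
The symplectic form is generically non-degenerate on such a $Z$, because $g$ is symplectic and of finite order. Hence a resolution of $Z$ has a non-zero holomorphic top form, and $Z$ is not uniruled. On the other hand, birational IHS manifolds are connected by flops \cite{Kaw08}, and the exceptional loci of flops and of $X\to\Xb$ have uniruled components of codimension at least two \cite{Kaw91}. So these maps are isomorphisms at the general point of $Z$. Therefore $g\in G\setminus\{1\}$ is a reflection if and only if its fixed locus in $\Xb$ has codimension two. Otherwise that locus has codimension at least four.
\end{rmk}

\begin{ex}[Prym involutions, \cite{Car}]\label{ex-prym}
Let $4\leq n\leq 9$ and let $T$ be as in Theorem \ref{thmB}. Let $f\colon S\to T$ be a very general K3 double cover, with covering involution $\iota$. The class $C=-f^*K_T$ is primitive of genus $n$, so the relative Jacobian of $|C|$ has a compactification of $\Kn$-type. The assignment $L\mapsto\iota^*L^{-1}$ is a symplectic birational involution of it. This involution fixes the family of $(n-1)$-dimensional Prym varieties over the hyperplane $f^*|{-K_T}|\subseteq|C|$, so it is a reflection.
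\end{ex}

\subsection{Two results on lattices}

\begin{lem}[Even transformations]\label{lem-leech}
Let $g\neq1$ be even, symplectic and of finite order. Then either $g$ is an involution whose coinvariant lattice has rank $8$, or its coinvariant lattice has rank at least $12$. If $g$ has order $7$, the rank is $18$.
\end{lem}

\begin{proof}
The coinvariant lattice of $g$ in $\Lambda$ is $N_{\langle g\rangle}\cap v^\perp$, which is negative definite and has no roots. By \cite{GHV,Huy16} it is, together with the action of $g$, the coinvariant lattice of an isometry of the Leech lattice. That isometry fixes a sublattice of rank at least $4$, and the possible ranks are listed in \cite{HL}.
\end{proof}

If $g$ is an odd symplectic involution, then $N_{\langle g\rangle}$ is the $(-1)$-eigenlattice of $g$ in $\Lambda$. It is therefore $2$-elementary, and it has rank at least two because $g$ acts non-trivially on $v^\perp$.

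\begin{lem}[$2$-elementary lattices, \cite{Nik83}]\label{lem-nikulin}
An even hyperbolic $2$-elementary lattice of rank between $2$ and $8$ is one of
\[
I_{1,k}(2),\quad U(2),\quad U(2)\oplus D_4,\quad U\oplus A_1^k,\quad U\oplus D_4\oplus A_1^k,\quad U\oplus D_6.
\]
In particular it is isotropic, and it contains $A_2$ unless it is $U$, $U(2)$ or $I_{1,k}(2)$.
\end{lem}

\section{Moduli spaces of stable objects}\label{sec-moduli}

In this Section $g\neq1$ is a symplectic birational map of finite order which is either even or an odd involution. We fix a $g$-invariant class $h\in\Mov(X)^\circ$, not necessarily general.

\subsection{An invariant stability condition}
We need the following facts about a twisted K3 surface $(S,\alpha)$ with Mukai lattice $\widetilde H(S,\alpha)$. They are proved in \cite{Bri,HMS,BM1} and \cite[\S2]{BM2}.
\begin{enumerate}[label={\upshape(S\arabic*)}]
\item Consider the classes $\Omega\in\widetilde H_{\mathrm{alg}}\otimes\CC$ whose real and imaginary parts span a positively oriented positive plane orthogonal to no root. The distinguished component $\Stab^\dagger$ is a Galois cover of this set. Its deck group is the group of autoequivalences which preserve $\Stab^\dagger$ and act trivially on $\widetilde H$, and this group acts freely.
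\item Every orientation-preserving Hodge isometry of Mukai lattices is induced by an equivalence which respects the distinguished components. The derived dual also respects them, and it reverses phases and orientations.
\item Let $u$ be a primitive algebraic class with $u^2\geq-2$, and let $\sigma'$ be generic. Then $M_{\sigma'}(u)$ is non-empty of dimension $u^2+2$. For $u^2>0$ it is an IHS manifold whose extended Mukai lattice is $\widetilde H$.
\item Let $\sigma$, with central charge $(\Omega,-)$, lie in the closure of the chamber of $\sigma'$. The imaginary part of $\Omega/(\Omega,u)$ is, up to sign, a nef class on $M_{\sigma'}(u)$. It vanishes exactly on the curves whose general points are $S$-equivalent for $\sigma$.
\end{enumerate}

By Lemmas \ref{lem-leech} and \ref{lem-nikulin}, together with Meyer's theorem in rank at least five, $\Lambda_{\mathrm{alg}}$ contains an isotropic vector. Hence $\Lambda$ is Hodge isometric to some $\widetilde H(S,\alpha)$ \cite[\S\S2, 4]{Huy17}. No root is orthogonal to both $v$ and $h$. So, for one choice of sign, there is $\sigma\in\Stab^\dagger$ lying over
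\[
\Omega=v\pm ih .
\]
Let $\cA$ be the abelian category of $\sigma$-semistable objects of phase $0$. The Mukai vector $u$ of a non-zero object of $\cA$ satisfies $(u,h)=0$ and $(u,v)>0$.

By (S3), (S4) and the Torelli theorem recalled in Section \ref{sec-models}, we may replace $X$ by $M_{\sigma'}(v)$ for a generic $\sigma'$ close to $\sigma$. Then $h$ is nef and the points of $X$ are objects of $\cA$. Let $X^s\subseteq X$ be the open set of $\sigma$-stable objects. It meets no contracted curve, so it is also an open subset of $\Xb$.

\begin{lem}[The strictly semistable locus]\label{lem-stable}
The image of $X\setminus X^s$ in $\Xb$ has dimension at most $2n-4$. In particular $X\setminus X^s$ has codimension at least two.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq-connected}
(u,v-u)\geq3\quad\text{for all } u\in\Lambda_{\mathrm{alg}}\cap h^\perp\text{ with }0<(u,v)<v^2 .
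\end{equation}
This is Saint-Donat's argument for curves on K3 surfaces \cite{SD}. Replacing $u$ by $v-u$, we may assume $d\coloneqq(u,v)\leq v^2/2$. The lattice $\Lambda_{\mathrm{alg}}\cap h^\perp$ is hyperbolic and $u$ is not proportional to $v$, so $u^2<d^2/v^2\leq d/2$. If $d-u^2\leq 2$, it follows that $u^2=0$ and $d\leq2$. Then $u$ is divisorial, which is impossible.

Now let $u_1,\dots,u_l$, with $l\geq2$, be the classes of the Jordan--H\"older factors of a point of $X\setminus X^s$. By \eqref{eq-connected} we have $v^2\geq\sum u_j^2+3l$. So the factors vary in a family of dimension at most
\[
\sum_j(u_j^2+2)\leq v^2-l\leq 2n-4 .
\]
Curves on which the factors are constant are contracted by (S4), which gives the first assertion. The second follows because $X\to\Xb$ is small.
\end{proof}

\subsection{Lifting to the derived category}
Let $\cE$ be a twisted universal family on $S\times X$. We use twisted Chern characters \cite{HS}. After pull-back to a Brauer--Severi variety these become ordinary Chern characters multiplied by the exponential of a rational class, so they obey the usual rules. Write
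\begin{equation}\label{eq-e}
\mathbf e\coloneqq\ch(\cE)\sqrt{\td_S}=e_0+e_1+e_2+\cdots,\qquad e_k\in\Lambda\otimes H^{2k}(X,\QQ),\quad e_0=v,
\end{equation}
and extend the Mukai pairing bilinearly over $H^*(X,\QQ)$. Up to sign, the identification $v^\perp=H^2(X,\ZZ)$ is given by $w\mapsto(w,e_1)$.

\begin{prop}[Lifts]\label{prop-lift}
\leavevmode
\begin{enumerate}
\item If $g$ is even, there is an autoequivalence $\Phi$ which preserves $\cA$, acts as $g$ on $\Lambda$, and induces $g$ on $X^s$.
\item If $g$ is an odd involution, there is a contravariant autoequivalence $\Psi$ with $\Psi^2\cong\operatorname{id}$ which preserves $\cA$, acts as $\psi\coloneqq-g$ on $\Lambda$, and induces $g$ on $X^s$.
\end{enumerate}
\end{prop}

\begin{proof}
In (i) the isometry $g$ preserves the orientation and fixes $\Omega$. Lift it by (S2), and compose with a deck transformation so that the lift fixes $\sigma$.

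In (ii) the isometry $\psi$ reverses the orientation and sends $\Omega$ to $\overline\Omega$. By (S2) it is induced by the derived dual followed by an equivalence. After composing with a deck transformation, the resulting functor $\Psi$ sends $\sigma$-semistable objects of phase $\phi$ to $\sigma$-semistable objects of phase $-\phi$. Then $\Psi^2$ is a deck transformation fixing $\sigma$, hence trivial.

In both cases the functor restricts to an automorphism of $X^s$. The family $\Phi\cE$ has Mukai vector $v+ge_1+\cdots$, and $\Psi\cE$ has Mukai vector $v-\psi e_1+\cdots$. So this automorphism acts as $g$ on $H^2(X^s,\QQ)=H^2(X,\QQ)$. It equals $g$ because the action of $\Bir(X)$ is faithful.
\end{proof}

\section{Symplectic reflections}\label{sec-reflections}

We keep the notation of Section \ref{sec-moduli} and write $N=N_{\langle g\rangle}$. By Remark \ref{rmk-model} and Lemma \ref{lem-stable}, $g$ is a reflection if and only if its fixed locus in $X^s$ has codimension two.

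\subsection{Even transformations}

\begin{prop}[Reflections are odd]\label{prop-even}
No even transformation is a reflection.
\end{prop}

\begin{proof}
Take $h$ general. Suppose that $Z\subseteq X^s$ is a fixed component of codimension two, with closure $\Zb\subseteq X$. We first show that
\begin{equation}\label{eq-boundary}
\dim(\Zb\setminus Z)\leq n .
\end{equation}

The good moduli space of $\sigma$-semistable objects is separated \cite[\S7]{AHH}. So for $E\in\Zb\setminus Z$ the objects $E$ and $\Phi E$ are $S$-equivalent, and $\Phi$ permutes the Jordan--H\"older factors of $E$. Their classes lie in $N$, since $h$ is general. The sum of the classes over one orbit is an invariant vector of $N$, hence a positive integral multiple of $v$. So there is just one orbit, and it occurs with multiplicity one. In other words, the factors are pairwise non-isomorphic objects $F,\Phi F,\dots,\Phi^{l-1}F$ with $l\geq2$. Let $u_1,\dots,u_l$ be their classes.

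The object $F$ depends on $a\coloneqq u_1^2+2\geq0$ parameters. For fixed $F$ and a fixed ordering of the factors, the iterated extensions depend on at most $\sum_{i<j}(u_i,u_j)$ parameters. The torus $(\CC^*)^l$ acts on these data by rescaling the factors. It does not change $E$, and its stabiliser is $\CC^*$ because $E$ is simple. Using $2n-2=l(a-2)+2\sum_{i<j}(u_i,u_j)$, we find that $E$ depends on at most
\[
a+\sum_{i<j}(u_i,u_j)-(l-1)=n-\frac{(l-2)a}{2}\leq n
\]
parameters. This proves \eqref{eq-boundary}.

Choose a line bundle $L$ such that $\beta\coloneqq c_1(g^*L\otimes L^{-1})$ is non-zero. The bundle $g^*L\otimes L^{-1}$ is trivial on $Z$. Hence $\beta\cdot[\Zb]$ is the class of a $(2n-3)$-dimensional cycle supported on $\Zb\setminus Z$. As $n<2n-3$, we get $\beta\cdot[\Zb]=0$.

On the other hand $\beta$ lies in the coinvariant lattice, so $q(\beta)\neq0$. Such a class satisfies the hard Lefschetz theorem \cite[\S4]{LL}. Multiplication by $\beta$ is therefore injective on $H^4(X,\QQ)$, a contradiction.
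\end{proof}

\subsection{A trace formula}
For the rest of this Section, $g$ is an odd involution. Write $\Psi F$ as the derived dual of the Fourier--Mukai transform of $F$ with kernel $\cK$. Then
\[
\mathbf B(E,F)\coloneqq R\Hom(\Psi F,E)=R\Gamma\big(S\times S,\cK\otimes(E\boxtimes F)\big).
\]
The transposed kernel defines $\Psi^{-1}\cong\Psi$ in the same way. By uniqueness of kernels \cite{CS}, $\cK$ is invariant under the exchange of the two factors. As $\cK$ is simple, the isomorphism can be rescaled to a linearisation, which makes $\cK$ an equivariant complex \cite{Ela}. There are two linearisations, differing by a sign. Either of them gives an involution $\iota$ of $\mathbf B(E,E)$ for every object $E$.

The same applies in families. We get a decomposition into eigenspaces
\[
\mathbf B(\cE,\cE)=V^+\oplus V^-,
\]
where $V^\pm$ are twisted perfect complexes on $X$.

\begin{lem}[Trace formula]\label{lem-trace}
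There is a class $\rho\in\Lambda\otimes\QQ$ such that
\begin{equation}\label{eq-trace}
\sum_i(-1)^i\operatorname{tr}\big(\iota\mid\Ext^i(\Psi E,E)\big)=(\rho,u)
\end{equation}
for every object $E$ of class $u$, and
\begin{equation}\label{eq-chV}
2\ch(V^+)=-(\psi\mathbf e,\mathbf e)+\sum_k2^k(\rho,e_k).
\end{equation}
\end{lem}

\begin{proof}
Apply the Lefschetz--Riemann--Roch theorem \cite{BFQ} to $\cK\otimes(\cE\boxtimes\cE)$ and the projection $S\times S\times X\to X$. The fixed locus is the diagonal $S\times X$. On it, the trace of the involution on $\cE\otimes\cE$ is $[\operatorname{Sym}^2\cE]-[\bigwedge^2\cE]$, whose Chern character is $\sum_j2^j\ch_j(\cE)$. The contributions of $\cK$, of the normal bundle and of the Todd class are pulled back from $S$. Therefore
\[
\ch(V^+)-\ch(V^-)=\int_S\kappa\cdot\sum_j2^j\ch_j(\cE)
\]
for a class $\kappa\in H^*(S,\QQ)$ which does not depend on the family. The component in $H^{2k}(X,\QQ)$ is $2^k$ times a fixed linear function of $e_k$, and we write this function as $(\rho,-)$.

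The same computation over a point gives \eqref{eq-trace}. Grothendieck--Riemann--Roch gives $\ch(V^+)+\ch(V^-)=-(\psi\mathbf e,\mathbf e)$, and \eqref{eq-chV} follows.
\end{proof}

\begin{lem}[The involution at a fixed point]\label{lem-signs}
Let $E\in X^s$ and let $\varphi\colon\Psi E\to E$ be an isomorphism, with $\iota\varphi=\pm\varphi$. Use $\varphi$ to identify $\Ext^i(\Psi E,E)$ with $\Ext^i(E,E)$. Then $\pm\iota$ acts as $1$, $-dg$ and $1$ in degrees $0$, $1$ and $2$.
\end{lem}

\begin{proof}
We may assume $\iota\varphi=\varphi$. A class $\xi\in\Ext^1(E,E)=T_EX$ acts on the cohomology of $\mathbf B(E,E)$ through either argument. Call the two operators $\xi_1$ and $\xi_2$. They are exchanged by $\iota$, and $\xi_1\eta_2=-\eta_2\xi_1$.

Deform the two arguments to first order in the directions $\xi$ and $\eta$. The obstruction to extending $\varphi$ is $\xi_1\varphi+\eta_2\varphi$. As $\Psi$ induces $g$, it vanishes exactly when $\xi=\eta'$, where we write $\eta'=dg(\eta)$. Thus
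\[
\iota(\eta_1\varphi)=\eta_2\varphi=-\eta'_1\varphi ,
\]
which is the claim in degree one. The Yoneda product on $\Ext^1(E,E)$ is the symplectic form, which is alternating and $g$-invariant. So in degree two
\[
\iota(\xi_1\eta_1\varphi)=\xi_2\eta_2\varphi=-\xi_2\eta'_1\varphi=\eta_1'\xi_2\varphi=-\eta'_1\xi'_1\varphi=\xi_1\eta_1\varphi .\qedhere
\]
\end{proof}

\subsection{The degree of the fixed locus}
Assume from now on that $g$ is a reflection. Let $Z\subseteq X^s$ be the union of the fixed components of codimension two. Choose the linearisation so that $\iota\varphi=\varphi$ at one point of $Z$.

\begin{thm}[Degree of the fixed locus]\label{thm-degree}
We have $\rho=v$ and
\begin{equation}\label{eq-degree}
\int_{\Zb}h^{2n-2}=(13-n-\rk N)\,(2n-3)!!\,q(h)^{n-1}.
\end{equation}
In particular $n+\rk N\leq12$.
\end{thm}

\begin{proof}
We first describe $V^+$ on $X^s$. By Lemma \ref{lem-signs}, its fibre at the chosen point has cohomology of dimensions $(1,2,1)$. So $V^+$ has rank zero.

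If $E\in X^s$ is not fixed, then $\Psi E$ and $E$ are non-isomorphic stable objects of the same phase. The fibre $V_E^+$ is then concentrated in degree one, and so it is zero. If $E$ lies on a fixed component of codimension $c$, the cohomology of $V^+_E$ has dimensions $(1,c,1)$ or $(0,2n-c,0)$, according to the sign in Lemma \ref{lem-signs}. Since the rank is zero, we get $c=2$ in the first case, and $c=2n$ and $V_E^+=0$ in the second. Hence the support of $V^+$ in $X^s$ is $Z$.

Near a point of $Z$ we can represent $V^+$ by a complex $\OO\to\OO^{\oplus2}\to\OO$. The first map vanishes on $Z$, and its derivative is
\[
\xi\longmapsto\xi_1\varphi+\xi_2\varphi=(\xi-\xi')_1\varphi .
\]
This derivative has rank two, so the two entries of the first map generate the ideal of $Z$. The second map is then the Koszul differential multiplied by a function. That function has no zeros outside $Z$, so it is a unit. Thus $V^+$ is locally $\OO_Z[-2]$.

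By Lemma \ref{lem-stable}, $V^+$ is supported in codimension at least two on all of $X$, and $h^{2n-2}$ vanishes on the components of $X\setminus X^s$. We conclude that
\begin{equation}\label{eq-conditions}
\ch_0(V^+)=0,\qquad\ch_1(V^+)=0,\qquad\int_X\ch_2(V^+)\,h^{2n-2}=\int_{\Zb}h^{2n-2}.
\end{equation}

We now compare with \eqref{eq-chV}, recalling that $\psi v=v$. In degree zero we get $(\rho-v,v)=0$. In degree one we get $(\rho-v,e_1)=0$. Since $w\mapsto(w,e_1)$ is injective on $v^\perp$, this means that $\rho=v$. In degree two, \eqref{eq-chV} now reads
\[
2\ch_2(V^+)=2(v,e_2)-(\psi e_1,e_1).
\]
The relative complex $R\Hom(\cE,\cE)$ has cohomology sheaves $\OO_X$, $T_X$ and $\OO_X$. Applying Grothendieck--Riemann--Roch to it gives
\[
-c_2(X)=\ch_2(T_X)=2(v,e_2)-(e_1,e_1).
\]
The operator $(1-\psi)/2$ is the orthogonal projection onto $H^2(X,\QQ)^g$. Let $\beta_i$ and $\beta_i^*$ be dual bases of this space, which has dimension $b=24-\rk N$. Subtracting the last two formulas gives
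\[
\ch_2(V^+)=\sum_{i=1}^{b}\beta_i\beta_i^*-\frac{c_2(X)}2 .
\]
Polarising the first identity of \eqref{eq-fujiki}, and reading off the coefficient of $x^{n-1}$ in $P$, we get
\begin{align*}
\int_X\sum_i\beta_i\beta_i^*\,h^{2n-2}&=(b+2n-2)\,(2n-3)!!\,q(h)^{n-1},\\
\int_Xc_2(X)\,h^{2n-2}&=6(n+3)\,(2n-3)!!\,q(h)^{n-1}.
\end{align*}
Together with \eqref{eq-conditions}, this proves \eqref{eq-degree}. The left-hand side of \eqref{eq-degree} is positive, because $Z$ embeds in $\Xb$, on which $h$ is ample.
\end{proof}

\subsection{The lattice of a reflection}
No root of $N$ is orthogonal to $v$. So $v$ lies in the interior of a chamber for the Weyl group of $N$. We call a root $s$ \emph{simple} if $(s,v)>0$ and $s^\perp$ is a wall of this chamber.

\begin{lem}[Simple roots]\label{lem-simple}
Every simple root $s$ satisfies $(s,v)=2$, and $N$ does not contain $A_2$.
\end{lem}

\begin{proof}
The statement does not involve $h$. So we may take $h$ general, with the constant $B$ of \S\ref{ss-terminal} larger than $(s,v)$ for the roots under consideration.

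By (S3), and since semistability is a closed condition on $\Stab^\dagger$, there is an object $F_s\in\cA$ of class $s$. The classes of its Jordan--H\"older factors lie in $N$, and each of them is a positive root or lies in the closed positive cone. A general point of the wall $s^\perp$ pairs positively with every such class other than $s$. Hence $F_s$ is stable. The object $\Psi F_s$ is stable of the same class and $\chi(\Psi F_s,F_s)=2$, so $\Psi F_s\cong F_s$. Now \eqref{eq-trace}, with $\rho=v$, writes the positive number $(s,v)$ as a sum of two signs. Thus $(s,v)=2$.

Suppose that $A_2\subseteq N$. Some point of the positive cone then has non-abelian stabiliser in the Weyl group, and we can move this point into the closed chamber of $v$. Its stabiliser is generated by simple reflections, so there are simple roots $s,t$ with $(s,t)=1$. Then $\Ext^1(F_t,F_s)=\CC$, and we have non-split extensions
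\[
0\to F_s\to F\to F_t\to0,\qquad 0\to F_t\to\Psi F\to F_s\to0
\]
in $\cA$. Both $\Hom(\Psi F,F)$ and $\Ext^2(\Psi F,F)=\Hom(F,\Psi F)^*$ are one-dimensional. As $\chi(\Psi F,F)=2$, there is no $\Ext^1$. So \eqref{eq-trace} gives $(s+t,v)\leq2$, whereas $(s+t,v)=4$.
\end{proof}

\begin{prop}[Del Pezzo lattices]\label{prop-dP}
There is an isometry $N\cong I_{1,10-n}(2)$ under which $v=3\ell-\sum_i\varepsilon_i$, where $\ell,\varepsilon_1,\dots,\varepsilon_{10-n}$ is the standard basis. Moreover
\begin{equation}\label{eq-degree2}
\int_{\Zb}h^{2n-2}=2\,(2n-3)!!\,q(h)^{n-1}.
\end{equation}
\end{prop}

\begin{proof}
By Theorem \ref{thm-degree} we have $2\leq\rk N\leq 8$ and $v^2\leq18$. By Lemmas \ref{lem-nikulin} and \ref{lem-simple}, $N$ is $U$, $U(2)$ or $I_{1,k}(2)$. Since $N$ has no divisorial class, every non-zero isotropic $u\in N$ satisfies $|(u,v)|\geq3$.

If $N=U$ or $U(2)$, write $v=(a,b)$ in an isotropic basis, with $a$ and $b$ positive and coprime. For $U$ we get $a,b\geq3$ and $v^2=2ab\geq24$. For $U(2)$ we get $a,b\geq2$ and $v^2=4ab\geq24$. Both are impossible, so $N=I_{1,k}(2)$.

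Vinberg's algorithm, started at $\ell$, shows that the $\varepsilon_i$ and the $\ell-\varepsilon_i-\varepsilon_j$ are simple roots of one chamber. We choose the basis so that this is the chamber of $v$. Lemma \ref{lem-simple} then gives $v=a\ell-\sum\varepsilon_i$, with $a=3$ if $k\geq2$. If $k=1$, the conditions $(\ell-\varepsilon_1,v)\geq3$ and $v^2\leq18$ again give $a=3$. Finally $2n-2=v^2=2(9-k)$, so $k=10-n$. Then \eqref{eq-degree} becomes \eqref{eq-degree2}.
\end{proof}

\section{Riemann--Roch polynomials of quotients}\label{sec-RR}

In this Section $G\subseteq\Bir(X)$ is a non-trivial finite group such that $X/G$ is birational to an IHS manifold. The symplectic form of that manifold pulls back to an invariant form, so $G$ is symplectic. We fix a general $G$-invariant class $h$, with model $\Xb$. After passing to a multiple, $h$ comes from an ample line bundle on $\Xb/G$.

By Proposition \ref{prop-even}, every reflection $\tau$ is odd. Its square is even and fixes the same locus, so $\tau^2=1$. The results of Section \ref{sec-reflections} therefore apply to all reflections.

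\subsection{The crepant resolution}
A $\QQ$-factorial terminalisation
\[
f\colon Y\to\Xb/G
\]
is birational to an IHS manifold, so it is itself an IHS manifold by \cite{Nam06}. The map $f$ is semismall \cite[Lemma 2.11]{Kal}. Hence each exceptional divisor dominates a codimension two component of the singular locus. These components are the images of the codimension two fixed loci of the reflections in $G$.

The stabiliser of a general point of such a fixed locus is a subgroup of $\operatorname{SL}_2(\CC)$ whose non-trivial elements are involutions. It therefore has order two. So $\Xb/G$ has transverse $A_1$-singularities there, and $f$ is generically their minimal resolution.

\begin{lem}\label{lem-generated}
The group $G$ is generated by reflections.
\end{lem}

\begin{proof}
Let $G_0$ be the normal subgroup which they generate. By the description above, the normalisation of $Y$ in $\CC(X)^{G_0}$ is \'etale over $Y$ in codimension one. It is \'etale by purity, and $Y$ is simply connected.
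\end{proof}

\subsection{Isotypic components}
By \eqref{eq-descend} we can regard $H^2(X,\QQ)^G$ as a subspace of $H^2(Y,\QQ)$. By the Fujiki relations, the two Beauville--Bogomolov forms are proportional on it. We rescale the form of $Y$ so that they agree, and denote it again by $q$. Then
\begin{equation}\label{eq-fujikiY}
\int_Y\beta^{2n}=\frac{(2n-1)!!}{|G|}\,q(\beta)^n,\qquad \int_Y e^\beta\td(Y)=R\Big(\frac{q(\beta)}2\Big)
\end{equation}
for all $\beta\in H^2(Y,\QQ)$. Here $R$ is a polynomial of degree $n$ with $R(0)=n+1$.

Let $m$ be the number of reflections in $G$. For a character $\lambda\colon G\to\{\pm1\}$, let $w(\lambda)$ be the number of reflections $\tau$ with $\lambda(\tau)=-1$. In particular $w(\epsilon)=m$.

\begin{prop}[Shifts of $R$]\label{prop-shift}
For all $k\in\ZZ$, the multiplicity of $\lambda$ in $\sum_i(-1)^iH^i(\Xb,kh)$ is
\[
R\big(q(kh)/2-w(\lambda)\big).
\]
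In particular $R(-w(\lambda))=0$ whenever $\lambda\neq1$.
\end{prop}

\begin{proof}
For $\lambda=1$ this holds because $\Xb/G$ has rational singularities. Let $\lambda\neq1$, and consider the normalisation of $Y$ in $\CC(X)^{\ker\lambda}$. It is a double cover of $Y$. Its branch divisor $D$ is the sum of the exceptional divisors which come from reflections with $\lambda(\tau)=-1$. Write $\OO_Y(-\delta)$ for the anti-invariant part of its structure sheaf, so that $2\delta\sim D$. Then $H^0(Y,kh-\delta)$ is the $\lambda$-isotypic part of $H^0(\Xb,kh)$.

We compute $q(\delta)$. The union of the codimension two fixed loci of these $w(\lambda)$ reflections maps onto $f(D)$ with degree $|G|/2$. The divisor $D$ has degree $-2$ on its general fibres. So \eqref{eq-degree2} gives
\[
\int_Y\delta^2h^{2n-2}=-\frac12\int_{f(D)}h^{2n-2}=-\frac{2w(\lambda)}{|G|}\,(2n-3)!!\,q(h)^{n-1}.
\]
The class $\delta$ is orthogonal to $h$, since $D$ is exceptional. Comparing with \eqref{eq-fujikiY}, we get $q(\delta)=-2w(\lambda)$.

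Over the general point of each family of $A_1$-singularities, $\OO_Y(-\delta)$ has degree $0$ or $1$ on the exceptional curves, so it is relatively globally generated there. Hence $|kh-\delta|$ has no fixed divisor for $k\gg0$. The class $kh-\delta$ is then nef and big on a birational IHS manifold, which has the same polynomial $R$. By Kawamata--Viehweg vanishing,
\[
h^0(Y,kh-\delta)=R\big(q(kh)/2-w(\lambda)\big).
\]
This proves the formula for $k\gg0$. Both sides are polynomials in $k$, so it holds for all $k$. For the last assertion take $k=0$: the group $G$ is symplectic, so it acts trivially on $H^*(\Xb,\OO_{\Xb})=H^*(X,\OO_X)$.
\end{proof}

\begin{lem}[Symmetry]\label{lem-symmetry}
One has $R(-x-n-3-m)=(-1)^nR(x)$.
\end{lem}

\begin{proof}
Nieper-Wi{\ss}kirchen's formula \cite{NW} expresses $R$, in a suitable affine coordinate, as a linear combination of products $T_{k_1}\cdots T_{k_j}$ of Chebyshev polynomials with $k_1+\dots+k_j=n$. Hence $R(-x-c)=(-1)^nR(x)$ for some $c$, and $-c/2$ is the mean of the roots of $R$.

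Let $G^+=\ker\epsilon$. Its non-trivial elements have fixed loci of codimension at least four in $\Xb$. By \cite{BFQ}, their traces on $\sum_i(-1)^iH^i(\Xb,kh)$ are $O(k^{2n-4})$. Taking $G^+$-invariants and using Proposition \ref{prop-shift}, we get
\[
R(x)+R(x-m)=\frac{P(x)}{|G^+|}+O(x^{n-2}).
\]
The roots of $P$ have mean $-(n+3)/2$, so those of $R$ have mean $-(n+3+m)/2$.
\end{proof}

\subsection{The prime $7$ in dimension eight}
When $n=4$ reflections need not commute, and $G$ may have few characters. In that case we will argue $7$-adically.

\begin{lem}\label{lem-seven}
Assume $n=4$. Then:
\begin{enumerate}
\item $49$ does not divide $|G|$, and if $7$ divides $|G|$ then it divides $m$.
\item There is a class $\beta\in H^2(X,\ZZ)^G$ with $q(\beta)$ prime to $7$.
\item The coefficient of $x^2$ in $|G|\,R(x)$ is $7$-integral.
\end{enumerate}
\end{lem}

\begin{proof}
(i) An element $\gamma$ of order $7$ is even. By Lemma \ref{lem-leech} its coinvariant lattice has rank $18$, so it has trace $2$ on $H^2(X,\QQ)$. The group $(\ZZ/7\ZZ)^2$ cannot act in this way, since $(23+48\cdot2)/49$ is not an integer. The group $\ZZ/49\ZZ$ has no faithful rational representation of dimension $23$. So $49$ does not divide $|G|$.

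Suppose that $\gamma$ commutes with a reflection $\tau$. It then acts trivially on the coinvariant lattice $E_6(2)$ of $\tau$, whose isometry group has order prime to $7$. So the coinvariant lattice of $\gamma$ lies in $H^2(X,\ZZ)^\tau$. The latter has signature $(3,14)$, which is a contradiction. Thus $\langle\gamma\rangle$ acts freely by conjugation on the set of reflections.

(ii) The lattice $M=H^2(X,\ZZ_7)$ is unimodular of rank $23$, and $I=M^G$ has rank $k\geq3$. It is enough to show that the form on $I$ is not divisible by $7$. If $7$ does not divide $|G|$, then $I$ is an orthogonal summand of $M$ and we are done.

Otherwise, suppose that $I\subseteq7I^*$. The orthogonal projection $M\to I^*$ is surjective, and the norm $\nu=\sum_{g\in G}g$ is $|G|$ times this projection. By (i) we get $\nu M=7I^*\supseteq I$, so $\nu M=I$. Hence $\nu$ has rank $k$ on $M/7M$. This rank is the multiplicity, as a direct summand, of the projective cover of the trivial module. Projective summands lift to $\ZZ_7$, so
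\[
M\cong\Pi^{\oplus k}\oplus M'
\]
for a projective $\ZZ_7[G]$-module $\Pi$ with $\rk\Pi^G=1$. In particular $(M')^G=0$.

The rank of $\Pi$ is divisible by $7$. This forces $k=3$, $\rk\Pi=7$ and $\rk M'=2$. The $(-1)$-eigenspace of a reflection has rank $6=3a+b$, where $a$ and $b\leq2$ are its ranks in $\Pi$ and $M'$. So $b=0$. By Lemma \ref{lem-generated}, $G$ acts trivially on $M'$, a contradiction.

(iii) Let $r_2$ be the coefficient of $x^2$ in $R$, and let $\beta$ be as in (ii). Choose a resolution $\widetilde X\to X$ on which the rational map $X\dashrightarrow Y$ becomes a morphism $p$, of degree $|G|$. By \eqref{eq-fujikiY},
\[
|G|\,r_2\Big(\frac{q(\beta)}2\Big)^2=\frac{|G|}{24}\int_Y\td_4(Y)\,\beta^4=\frac1{24\cdot720}\int_{\widetilde X}p^*\big(3c_2(Y)^2-c_4(Y)\big)\,\beta^4 .
\]
On $\widetilde X$ the class $\beta$ is pulled back from $X$, so the last integral is an integer.
\end{proof}

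\section{Proof of the main results}\label{sec-proofs}

Theorem \ref{thmB} collects the results of Section \ref{sec-reflections}. It reduces Theorem \ref{thmA} to the range $4\leq n\leq9$, which we divide as follows:
\begin{itemize}
\item For $n\geq6$ the reflections commute and satisfy no further relation, and Proposition \ref{prop-shift} is incompatible with $R(0)=n+1$.
\item For $n=5$ they commute and satisfy no short relation. This determines $R$, which turns out not to have the required roots.
\item For $n=4$ we combine Lemmas \ref{lem-symmetry} and \ref{lem-seven}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmB}]
Proposition \ref{prop-even}, applied to $g$ and to $g^2$, shows that $g$ is an odd involution. Proposition \ref{prop-dP} gives (ii), and $n\leq9$ because $\rk N=11-n$ is at least two. Existence is Example \ref{ex-prym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
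Suppose that $X/G$ is birational to an IHS manifold, and use the notation of Section \ref{sec-RR}. By Lemma \ref{lem-generated} and Theorem \ref{thmB}, we have $n\leq9$ and $G$ is generated by its reflections $\tau_1,\dots,\tau_m$. The $(-1)$-eigenspace $C_i\subseteq H^2(X,\QQ)$ of $\tau_i$ has dimension $10-n$.

For $i\neq j$ the product $\tau_i\tau_j$ is even and non-trivial, and its coinvariant lattice has rank at most $20-2n$. If $n\geq5$, Lemma \ref{lem-leech} shows that it is an involution and that the rank is $8$. In that case $G$ is an elementary abelian $2$-group, and
\begin{equation}\label{eq-overlap}
\dim(C_i\cap C_j)=6-n\qquad(i\neq j).
\end{equation}
Summing Proposition \ref{prop-shift} over all characters then gives
\begin{equation}\label{eq-sum}
P(x)=\sum_\lambda R\big(x-w(\lambda)\big)\qquad(n\geq5).
\end{equation}

\smallskip
\noindent\emph{The case $n\geq6$.}
By \eqref{eq-overlap}, either $m=1$ or the spaces $C_i$ are mutually orthogonal. So $\tau_1,\dots,\tau_m$ is a basis of $G$. Let $Q(x)$ be the part of the sum \eqref{eq-sum} where $\lambda(\tau_1)=1$. Then
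\[
P(x)=Q(x)+Q(x-1),
\]
and $Q(0)=R(0)=n+1$ by Proposition \ref{prop-shift}. Write $\nabla Q(x)=Q(x)-Q(x-1)$. The last identity says that $P=(2-\nabla)Q$, so $Q=\sum_k2^{-k-1}\nabla^kP$. As $\nabla^kP(0)=n+1-k$ for $0\leq k\leq n$, we obtain
\[
Q(0)=\sum_{k=0}^n\frac{n+1-k}{2^{k+1}}<n+1,
\]
a contradiction.

\smallskip
\noindent\emph{The case $n=5$.}
Diagonalise the action of $G$ on $H^2(X,\QQ)$. Suppose that a product of distinct reflections, one of which is $\tau_i$, is trivial. Each of the five basis vectors in $C_i$ must then lie in $C_j$ for another factor $\tau_j$. By \eqref{eq-overlap}, each $C_j$ contains only one of them. So the product has at least six factors.

It follows that, for a uniformly random character $\lambda$, any five or fewer of the signs $\lambda(\tau_i)$ are independent. Hence the moments of $w(\lambda)$ up to order five are those of the binomial distribution with parameters $m$ and $1/2$. Since $R$ has degree five, \eqref{eq-sum} becomes
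\[
P=|G|\Big(\frac{1+e^{-\partial}}2\Big)^mR,\qquad\partial=\frac{d}{dx}.
\]
We invert the operator, using
\[
\Big(\frac{1+e^{-\partial}}2\Big)^{-m}=e^{m\partial/2}\Big(1-\frac m8\partial^2+\frac{3m^2+2m}{384}\partial^4-\cdots\Big).
\]
In the variable $t=2x+m+8$, the polynomial $R$ is then a non-zero multiple of
\[
t\,\big(t^4-10(m+2)t^2+15m^2+70m+64\big).
\]
By Proposition \ref{prop-shift} it vanishes at $x=-m$, that is, at $t=8-m$. So either $m=8$ or
\[
m^4-42m^3+539m^2-2298m+2880=0 .
\]
At $m=2,3,4,5,13,14,21,22$ this quartic takes the values
\[
120,\ -216,\ -120,\ 240,\ 384,\ -480,\ -2160,\ 240 .
\]
Its four roots therefore lie in the open intervals $(2,3)$, $(4,5)$, $(13,14)$ and $(21,22)$, and none is an integer.

If $m=8$, the factor $t^4-100t^2+1584$ has no rational root, so $-8$ is the only rational root of $R$. Every non-trivial character then has $w(\lambda)=m$ and equals $\epsilon$. Thus $|G|=2$, which contradicts $m=8$.

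\smallskip
\noindent\emph{The case $n=4$.}
The polynomial $24|G|R(x)$ is monic of degree four and vanishes at $-m$. By Lemma \ref{lem-symmetry} it is a polynomial in $x^2+(m+7)x$. Hence
\[
24|G|\,R(x)=(x+m)(x+7)\big(x^2+(m+7)x+b\big)
\]
for some $b\in\QQ$. The coefficient of $x^2$ is $b+(m+7)^2+7m$, so $b$ is $7$-integral by Lemma \ref{lem-seven}(iii). Since $R(0)=5$, we have
\[
120\,|G|=7mb .
\]
So the $7$-adic valuation of $|G|$ is strictly larger than that of $m$. This contradicts Lemma \ref{lem-seven}(i).
\end{proof}

\begin{rmk}[Small dimensions]
The assumption $n\geq4$ enters Proposition \ref{prop-even} through the inequality $n<2n-3$. For $n\leq3$ the boundary of a fixed component may be a divisor in its closure, and the argument breaks down. The examples recalled in the Introduction show that Theorem \ref{thmA} fails for each $n\leq3$.
\end{rmk}

\begin{rmk}[The plane and the quadric]
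The surfaces $\PP^1\times\PP^1$ and $\PP^2$ do not occur in Theorem \ref{thmB} because their anticanonical classes are not primitive. Their Prym involutions act on moduli spaces of dimensions $18$ and $20$ which have no symplectic resolution \cite{Car}. Our theorems do not cover quotients of such spaces, nor quotients of the other known deformation types.
\end{rmk}

\end{document}
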